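\documentclass[11pt, twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\BBhat}{\widehat{\BB}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\inte}{\operatorname{int}}

\title{A short proof of the trapping of singular orbits\\ for entire transcendental maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benini and Fagella proved that, for a large class of entire maps whose periodic rays land, every non-repelling cycle traps singular orbits in the regions that the rays cut out around it. Their proof rests on a Separation Theorem which is the subject of a separate article. We give a short proof that does not use it. The separation that is needed follows from one application of Rouch\'e's principle, and the trapping from Koebe's one-quarter theorem.
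\end{abstract}

\section{Introduction}

Let $f:\C\to\C$ be an entire transcendental map. Its set $S(f)$ of \emph{singular values} is the closure of the set of its critical and asymptotic values, and $f$ is a covering over $\C\setminus S(f)$. We write $\BB$ for the class of such maps with $S(f)$ bounded, and $\BBhat$ for the class of finite compositions of maps of finite order in $\BB$. Maps in $\BBhat$ have \emph{dynamic rays}, which are curves of escaping points analogous to the external rays of a polynomial \cite{RRRS}.

It has been known since Fatou that non-repelling cycles require singular values. A cycle of attracting or parabolic basins contains one, while Cremer points and boundaries of Siegel disks lie in the closure of the union of the singular orbits \cite{Be93,Mi}. The Fatou--Shishikura inequality bounds the number of non-repelling cycles by the number of singular values. It was proved by perturbation, in \cite{Sh87} for rational maps (counting critical points) and in \cite{EL92} for entire maps with $S(f)$ finite. Perturbation does not tell which singular orbit belongs to which cycle. For polynomials this was settled by means of rays in \cite{Ki00,BCLOS16}, and for transcendental maps by Benini and Fagella \cite{BF20}.

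To state their result, suppose that the periodic rays of $f\in\BBhat$ land. Let $\Lambda_p$ be the union of all rays fixed by $f^p$ and of their landing points. Let $\Gamma_p\subset\Lambda_p$ be obtained by keeping only those rays which share their landing point with another one. The components of $\C\setminus\Gamma_p$ are the \emph{basic regions} for $f^p$, and a fixed point of $f^p$ is \emph{interior} if it is not in $\Lambda_p$.

\begin{thm}[Trapping of singular orbits \cite{BF20}]\label{main}
Let $f\in\BBhat$ and suppose that all its periodic rays land. Let $\XX=\{X_0,\dots,X_{q-1}\}$ be a cycle of Siegel disks, immediate attracting basins, immediate parabolic basins or Cremer points, with $f(X_i)\subset X_{i+1}$ and indices modulo $q$. Let $L$ be the union of the boundaries $\partial X_i$ in the Siegel case, and the non-repelling periodic orbit in the other cases. Given a multiple $p$ of $q$, let $B_i$ be the basic region for $f^p$ containing $X_i$. After a cyclic relabeling, at least one of the following holds.
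\begin{enumerate}
\item[\rm (1)] There is $v\in S(f)$ such that $f^n(v)\in B_n$ for all $n\geq 0$ and whose orbit accumulates at every point of $L$. Moreover, this orbit accumulates on no other interior cycle, and at no boundary point of a Siegel disk $\Delta\notin\XX$, unless that boundary point is periodic or lies on a periodic ray.
\item[\rm (2)] There are distinct singular values $s_j\in B_0$ and integers $n_j\to\infty$ such that $f^n(s_j)\in B_n$ for $0\leq n\leq n_j$. The points $f^n(s_j)$ with $j\geq1$ and $n\leq n_j$ accumulate at every point of $L$.
\end{enumerate}
Alternative {\rm (1)} holds if $\XX$ is attracting or parabolic, or if $S(f)$ is finite.
\end{thm}

Here a cycle is \emph{interior} if its points are interior fixed points of $f^m$ for some multiple $m$ of $q$, not necessarily equal to $p$. This covers all attracting, Siegel and Cremer cycles, and all repelling cycles at which no periodic ray lands. As in \cite{BF20}, the second sentence of (1) concerns the singular value that the proof selects (see also Remark~\ref{rem:basic}).

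The proof in \cite{BF20} pulls back small disks along the cycle and then applies the Separation Theorem of \cite{BF15}, which extends a theorem of Goldberg and Milnor \cite{GM93} for polynomials. It says that there are finitely many basic regions, each containing exactly one interior fixed point or one invariant parabolic basin. Most of the work lies in that theorem. Its proof uses expansion near infinity, a series of homotopy lemmas for the index, a global count of fixed points and then a count in each region.

We use none of these. For Theorem~\ref{main} it is enough to know that a component $W$ of $\C\setminus\Lambda_p$ contains \emph{at most} one fixed point of $g=f^p$, and we prove this directly. If $\psi:\D\to W$ is a Riemann map and $t<1$ is close to $1$, we count the solutions of
\[
g(\psi(\zeta))=\psi(t\zeta).
\]
Since $\partial W$ is forward invariant, Rouch\'e's principle bounds their number by $k+1$, where $k$ counts certain rays on $\partial W$. Each of these rays accounts for a solution near its landing point, whether that point is repelling or parabolic. At most one solution is left for the fixed points in $W$. The infinite degree of $g$ is removed beforehand by cutting the tracts along the preimages of a fixed ray and applying Tietze's theorem.

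The pull-back argument also becomes shorter. We center the disks at a point whose whole orbit avoids the periodic rays. Then Siegel disks and Cremer points are handled together, the number of pull-backs plays no role, and $v$ does not depend on $p$. This independence is needed for the second sentence of (1), whose proof changes $p$.

Several of the ideas are borrowed. Counting fixed points region by region is due to Goldberg and Milnor \cite{GM93}. The pull-back argument is classical \cite{Mi}, and confining it by invariant rays is the method of \cite{Ki00,BF20}. Partitions by preimages of a ray are familiar from exponential dynamics \cite{SZ03}, and reflecting a uniformized map in the circle is a standard device (compare \cite{DH85}).

Section~\ref{sec:background} lists the facts that we quote. Section~\ref{sec:fixed} contains the count of fixed points, and Section~\ref{sec:singular} the proof of Theorem~\ref{main}.

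\section{Background}\label{sec:background}

Let $g\in\BBhat$, and let $D$ be any open disk centered at $0$ containing $S(g)$ and $g(0)$. We refer to \cite[\S2]{EL92} and \cite[\S2.1]{BF15} for the following description. The components of $g^{-1}(\C\setminus\ov D)$ are the \emph{tracts}, and on each of them $g$ is a universal covering of $\C\setminus\ov D$. If a simple curve $\alpha$ joins $\partial D$ to $\infty$ outside $\ov D$, then its lifts cut each tract into a bi-infinite sequence of domains, which $g$ maps conformally onto $\C\setminus(\ov D\cup\alpha)$. Each of these domains is bounded by a lift of $\partial D$ and two lifts of $\alpha$, and $g$ is proper on its closure. A compact set meets only finitely many of them. There is such a curve $\delta$ with $g(\delta)\subset\ov D$, and the domains obtained from $\alpha=\delta$ are the \emph{fundamental domains}.

We orient curves tending to $\infty$ towards $\infty$, and say that such a curve is \emph{asymptotically contained} in a set if it has a tail in that set. Disjoint curves which tend to $\infty$ and eventually avoid $\delta$ are linearly ordered, counterclockwise starting from $\delta$. Thus the greater curve lies to the left. Curves with a common tail count as equal. Fundamental domains are ordered in the same way, and $g$ preserves the order of curves within each of them.

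Dynamic rays are pairwise disjoint injective curves $G:(0,\infty)\to\C$ of escaping points with $G(t)\to\infty$ as $t\to\infty$. For their full definition see \cite[\S2.1]{BF15}, whose conventions we follow. If $G$ lands, then $G(t)$ converges as $t\to0$, and we call the union $\ov G$ of $G$ and its landing point a \emph{closed ray}. The class $\BBhat$ is closed under iteration, and $f$ permutes the rays fixed by $f^m$, so $f(\Lambda_m)\subset\Lambda_m$. We use two facts about fixed rays.
\begin{enumerate}
\item[(R1)] Every fixed ray is asymptotically contained in a fundamental domain, and every fundamental domain $F$ asymptotically contains exactly one fixed ray $G_F$. (This comes from the construction of rays in \cite{RRRS} and is stated in this form in \cite[\S2.1]{BF15}.)
\item[(R2)] A fixed ray that lands contains no critical points and is mapped homeomorphically onto itself, every point moving towards $\infty$. Its landing point is a repelling or parabolic fixed point, by the Snail Lemma \cite[\S16]{Mi}.
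\end{enumerate}

\begin{lem}[Local finiteness]\label{lem:finite}
If the fixed rays of $g$ land, then every compact set meets only finitely many closed fixed rays.
\end{lem}

\begin{proof}
Let $G'$ be the tail of $G_F$ starting at its last point in $\ov D$, or all of $G_F$ if there is no such point. By (R2), $g(G')$ and $g^2(G')$ miss $\ov D$. Hence $g(G')$ also misses $\delta$, and so $G'\subset F$. Therefore $G_F\subset F$ unless $F$ is one of the finitely many fundamental domains that meet $\ov D$. The lemma follows from the local finiteness of the fundamental domains.
\end{proof}

In particular the sets $\Lambda_m$ are closed. Besides textbook function theory, we need the following classical results.
\begin{enumerate}
\item[(C1)] A Riemann map of a component of the complement of a nondegenerate locally connected continuum in $\Chat$ extends continuously to $\ov\D$ \cite[Chapter 2]{Po92}.
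\item[(C2)] A continuous map $h:\ov\D\to\Chat$ with no zeros on $\partial\D$ has a Brouwer degree over $0$, which is invariant under homotopies through such maps. If $h$ is holomorphic near its zeros, they are finite in number and the degree counts them with multiplicity. This is the form of Rouch\'e's principle that we use.
\item[(C3)] For an entire transcendental map, repelling periodic points are dense in the Julia set, and every cycle of immediate attracting or parabolic basins contains a singular value \cite{Be93}.
\end{enumerate}

\section{Fixed Points and Basic Regions}\label{sec:fixed}

In this section $g\in\BBhat$ is a map whose fixed rays land, $\Lambda$ is the union of its closed fixed rays, and $\Lhat=\Lambda\cup\{\infty\}$.

\begin{prop}[At most one fixed point]\label{prop:one}
A component $W$ of $\C\setminus\Lambda$ contains at most one fixed point of $g$.
\end{prop}

By Lemma~\ref{lem:finite}, $\Lhat$ is a union of arcs ending at $\infty$, only finitely many of which leave a given neighborhood of $\infty$. So it is a locally connected continuum, and by (C1) a Riemann map $\psi:\D\to W$ extends continuously to $\ov\D$, with $\psi(\partial\D)\subset\Lhat$.

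Each fixed ray is relatively open in $\Lambda$, so it has a single component of $\C\setminus\Lambda$ on its left and a single one on its right. As the landing points form a discrete set, $W$ borders some fixed ray $G_*$. Conjugating by $z\mapsto\bar z$ if necessary, we assume that \emph{$W$ lies on the right of $G_*$}. Take $D$ large enough to meet $G_*$, let $\tau$ be the tail of $G_*$ starting at its last point in $\ov D$, and put
\[
A=\ov D\cup\tau\cup\{\infty\},\qquad \Omega=\Chat\setminus A .
\]
Note that $W\cap A\subset\ov D$. We call the components of $g^{-1}(\Omega)$ \emph{strips}. A strip lies between two lifts of $\tau$, its \emph{right side} $\sigma^-$ and its \emph{left side} $\sigma^+>\sigma^-$.

Exactly one lift of $\tau$ meets $\Lambda$, namely $\tau_*=(g|_{G_*})^{-1}(\tau)\subset G_*$. Indeed, a point of $\Lambda$ which is mapped into $\tau$ must lie on $G_*$. Every other lift is therefore contained in one component of $\C\setminus\Lambda$.

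\begin{lem}[Strips and fixed rays]\label{lem:strips}
If a strip has its left side $\sigma^+$ in $W$, then there is a fixed ray $G$ with $\sigma^-\leq G<\sigma^+$ which has $W$ on its left.
\end{lem}

\begin{proof}
Write $G_*=G_{F_*}$. Every fundamental domain $F$ asymptotically contains exactly one lift $\sigma_F$ of $\tau$. Since $g$ preserves the order in $F$, sends $\sigma_F$ to $\tau$ and fixes $G_F$, we have
\[
\sigma_F\leq G_F\iff G_*\leq G_F\iff F_*\leq F .
\]
The sides of our strip are $\sigma^-=\sigma_F$ and $\sigma^+=\sigma_{F'}$, where $F<F'$ are adjacent in a tract. By (R1), only $G_F$ and $G_{F'}$ can lie in the interval $[\sigma^-,\sigma^+)$. The first does if and only if $F_*\leq F$, and the second if and only if $F'<F_*$. Now $F'\neq F_*$ because $\sigma^+\neq\tau_*$, so exactly one of these conditions holds. Let $G$ be the corresponding ray.

Cut off the sector between $G$ and $\sigma^+$ by a compact arc. No fixed ray has its tail in the sector, so a closed fixed ray that enters it must cross the arc. By Lemma~\ref{lem:finite} finitely many do so, and each meets the sector in a bounded set. Hence the sector misses $\Lambda$ near $\infty$, and it connects $\sigma^+\subset W$ to the left of $G$.
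\end{proof}

Next we discard all but finitely many strips. For a disk $D'\supset\ov D$ centered at $0$, let $K$ be the union of $\ov{D'}$ and the closures of the finitely many strips that meet $\ov{D'}$.

\begin{lem}[Truncation]\label{lem:truncation}
If $D'$ is large enough, then every closed fixed ray is either disjoint from $K$, or contained in $K$ with its landing point in $\inte K$. Moreover, there is a continuous map $\gt:\Chat\to\Chat$ such that
\[
\gt=g\ \text{ on }K,\qquad \gt(\Chat\setminus\inte K)\subset A,\qquad \gt(\Lhat)\subset\Lhat .
\]
\end{lem}

\begin{proof}
Strips are open and disjoint, so each is either contained in $\inte K$ or disjoint from $K$. In particular no strip meets $\partial K$, that is, $g(\partial K)\subset A$.

Finitely many closed fixed rays meet $\ov D$, and each of them has a tail in the closure of a strip. Take $D'$ so large that it meets these strips and contains the rest of these closed rays. Any other closed fixed ray lies in $\Omega$ and is invariant, so it lies in a single strip. This proves the first claim.

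Let $\gt=g$ on $K$, and let $\gt=\infty$ at $\infty$ and on the closed fixed rays that miss $K$. This defines a continuous map on the closed set $K\cup\Lhat$, by Lemma~\ref{lem:finite} and because $g$ is proper on $K$. It sends $\Lhat$ into itself, and $(K\cup\Lhat)\setminus\inte K$ into $A$. The set $A$ is homeomorphic to a closed disk with a segment attached, which is a retract of the plane. So Tietze's theorem extends $\gt$ to the rest of $\Chat\setminus\inte K$ with values in $A$.
\end{proof}

\begin{lem}[Solutions near landing points]\label{lem:corner}
To each fixed ray $G$ with $W$ on its left there corresponds a point $\xi_G\in\partial\D$, different for different rays, with the following properties. The landing point of $G$ is $\psi(\xi_G)$, and for $t<1$ close to $1$ the equation $g(\psi(\zeta))=\psi(t\zeta)$ has a solution in $\D$ which tends to $\xi_G$ as $t\to1$.
\end{lem}

\begin{proof}
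The left of $G$ corresponds to an open arc $I\subset\partial\D$, which $\psi$ maps homeomorphically onto $G$, the counterclockwise direction leading to $\infty$. Let $\xi=\xi_G$ be the initial point of $I$, so that $x=\psi(\xi)$ is the landing point. Different rays give disjoint arcs, and hence different initial points.

Near $x$ the map $g$ is injective, and $\Lambda$ consists of finitely many closed rays landing at $x$, each mapped homeomorphically onto itself. So points near $x$ outside $\Lambda$ are mapped outside $\Lambda$. If $N\subset\D$ is a small half-disk at $\xi$, then $g(\psi(N))$ is connected, misses $\Lambda$, and contains points immediately to the left of $G$. It therefore lies in $W$. Thus $\Phi=\psi^{-1}\circ g\circ\psi$ is holomorphic on $N$, and $|\Phi|\to1$ at the unit circle because $g(\Lambda)\subset\Lambda$. By Schwarz reflection, $\Phi$ extends holomorphically to a neighborhood of $\xi$. On $I$ it is conjugate to $g|_G$, so it fixes $\xi$ and moves the nearby points of $I$ away from $\xi$.

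Use the coordinate $u$ given by $\zeta=\xi e^{iu}$, in which $\D$ becomes $\{\operatorname{Im}u>0\}$. There $\Phi$ becomes a real analytic germ $\phi$ with $\phi(0)=0$ and $\phi(u)>u$ for small $u>0$. Hence $\phi(u)-u=\chi(u)^n$ for some $n\geq1$ and some real analytic germ $\chi$ with $\chi(0)=0$ and $\chi'(0)>0$. For $t=e^{-\varepsilon}$ our equation reads $\chi(u)^n=i\varepsilon$. It has the solution
\[
u=\chi^{-1}\bigl(\varepsilon^{1/n}e^{i\pi/(2n)}\bigr),
\]
which lies in the upper half-plane and tends to $0$ with $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Suppose that $W$ contains two fixed points $a\neq b$, and apply Lemma~\ref{lem:truncation} with $a,b\in D'$. Let $k$ be the number of strips in $K$ whose left side lies in $W$. For $t<1$ close to $1$ define
\[
h_t:\ov\D\to\Chat,\qquad h_t(\zeta)=\gt(\psi(\zeta))-\psi(t\zeta).
\]
This map has no zeros on $\partial\D$, where the first term lies in $\Lhat$ and the second in $W$. We estimate its degree in two ways.

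{\bf The degree is at most $k+1$.} Take $w\in W\cap\Omega$ immediately to the right of a point of $\tau\setminus\ov D$. In each strip of $K$ the preimage of $w$ is then close to the left side. If $w$ is close enough to $\tau$, this preimage lies in the same component of $\C\setminus\Lambda$ as that side, except possibly in the one strip whose left side is $\tau_*$. As $w\notin A$, the map $\gt$ takes the value $w$ only in the strips of $K$. So $\gt\circ\psi-w$ has at most $k+1$ zeros, all of them simple. The maps
\[
\zeta\mapsto\gt(\psi(\zeta))-\psi\bigl((1-s)t\zeta+s\psi^{-1}(w)\bigr),\qquad 0\leq s\leq1,
\]
join $h_t$ to $\gt\circ\psi-w$. They have no zeros on $\partial\D$, for the same reason as $h_t$. The bound follows from (C2).

{\bf The degree is at least $k+2$.} Let $t$ be so close to $1$ that $\psi(t\zeta)\notin\ov D$ whenever $\psi(\zeta)\notin D'$. This is possible because $\psi$ is uniformly continuous in the spherical metric. If $\psi(\zeta)\notin\inte K$, then $\gt(\psi(\zeta))\in A$, while $\psi(t\zeta)\in W\setminus\ov D$ is not in $A$. So all zeros of $h_t$ lie in $\D\cap\psi^{-1}(\inte K)$, where $h_t$ is holomorphic, and by (C2) the degree is at least their number.

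Lemma~\ref{lem:strips} gives $k$ fixed rays with $W$ on their left. They are distinct, since the intervals $[\sigma^-,\sigma^+)$ of different strips are disjoint. They have tails in $K$, so they land in $\inte K$ by Lemma~\ref{lem:truncation}. Lemma~\ref{lem:corner} now provides $k$ zeros of $h_t$, which tend to $k$ distinct points of $\partial\D$ as $t\to1$. Hurwitz's theorem provides two more, which tend to the isolated zeros $\psi^{-1}(a)$ and $\psi^{-1}(b)$ of $g\circ\psi-\psi$.

The two estimates contradict each other.
\end{proof}

\section{Singular Orbits and Basic Regions}\label{sec:singular}

Let $f$, $\XX$ and $L$ be as in Theorem~\ref{main}. The elements of $\XX$ miss every $\Lambda_m$. For Cremer points this follows from (R2). In the other cases $X_i$ is an open set without escaping points, whereas escaping points are dense in $\Lambda_m$. For a multiple $m$ of $q$, let $W_i^m$ be the component of $\C\setminus\Lambda_m$ containing $X_i$. Then $W_i^p\subset B_i$.

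In the next two lemmas $\XX$ is a Siegel or Cremer cycle. We regard a Cremer point as a one-point set, equal to its own boundary. In both cases $f:X_i\to X_{i+1}$ is a bijection without critical points, and the multiplier $\lambda$ of the periodic orbit has modulus one.

\begin{lem}[A good boundary point]\label{lem:point}
There is $w\in\partial X_0$ whose orbit avoids every $\Lambda_m$ and visits every neighborhood of every point of $L$ infinitely often.
\end{lem}

\begin{proof}
In the Cremer case take the Cremer point. In the Siegel case we use the standard ergodic argument for harmonic measure. Let $h:\D\to X_0$ be a conformal map with $f^q(h(\zeta))=h(\lambda\zeta)$. Its radial limits $h^*$ exist and are finite almost everywhere, and they satisfy the same equation. Each $f^i\circ h$ is a Riemann map of $X_i$, and harmonic measure of a simply connected domain has the whole boundary as its support. So for every open disk $U$ meeting $\partial X_i$, the set $\{\zeta: f^i(h^*(\zeta))\in U\}$ has positive length. The rotation by $\lambda$ is ergodic, so almost every $\zeta$ visits this set infinitely often. Letting $U$ run through a countable base, we find that $w=h^*(\zeta)$ has the second property for almost every $\zeta$. Such a point neither escapes nor has a finite orbit, so its orbit avoids every $\Lambda_m$.
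\end{proof}

\begin{lem}[Pulling back a disk]\label{lem:pullback}
Let $U$ be a disk centered at $w\in\partial X_0$. There are $k\geq0$, a domain $V$ which meets $X_{-k}$ and is mapped conformally onto $U$ by $f^k$, and a singular value $s\in V$. In the Cremer case we may require $f^k(s)\neq w$.
\end{lem}

\begin{proof}
Let $r$ be the radius of $U$. Choose $u_0\in X_0$ with $|u_0-w|<r/10$, and let $u_n\in X_{-n}$ be its backward orbit in the cycle. Let $V_n$ be the component of $f^{-n}(U)$ containing $u_n$.

Suppose that $f^n:V_n\to U$ is conformal, as it is for $n=0$. If $V_n\setminus\{u_n\}$ contains a singular value, we are done. If not, then $f:V_{n+1}\setminus f^{-1}(u_n)\to V_n\setminus\{u_n\}$ is a connected covering of a punctured disk. It has degree one, because a small loop around $u_n$ lifts to a loop around the non-critical point $u_{n+1}$. Hence $f^{n+1}:V_{n+1}\to U$ is conformal too.

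So if the lemma fails, there are univalent branches $\varphi_n:U\to V_n$ of $f^{-n}$ for all $n$. Let $n\to\infty$ through multiples of $q$ with $\lambda^{n/q}\to1$. Then $\varphi_n(u_0)\to u_0$ and $\varphi_n'(u_0)\to1$. By Koebe's one-quarter theorem, $V_n$ contains the disk of radius $\frac{9r}{40}|\varphi_n'(u_0)|$ around $\varphi_n(u_0)$. Since $\frac9{40}>\frac2{10}$, it eventually contains the disk $U'$ of radius $r/10$ around $w$. Thus infinitely many iterates map $U'$ into $U$. But $w$ is in the Julia set, so by (C3) $U'$ contains a repelling periodic point, where $|(f^n)'|\to\infty$. This contradicts Cauchy's estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf Attracting and parabolic cycles.} By (C3) some $X_i$, say $X_0$, contains a singular value $v$. Then $f^n(v)\in X_n\subset B_n$ for all $n$, and the orbit converges to the periodic orbit $L$. All of (1) follows.

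{\bf Siegel and Cremer cycles.} Take $w$ from Lemma~\ref{lem:point}. Applying Lemma~\ref{lem:pullback} to disks $U_j$ shrinking to $w$, we obtain $k_j$, $V_j$ and $s_j$. Pass to a subsequence along which $k_j$ is constant modulo $q$ and the $s_j$ are either all equal or all distinct. Relabel the cycle so that every $V_j$ meets $X_0$.

Fix a multiple $m$ of $q$ and an integer $N\geq0$. Since $f^N(w)$ is not in the closed set $\Lambda_m$, the set $f^{k_j+N}(V_j)=f^N(U_j)$ misses $\Lambda_m$ for all large $j$. By forward invariance of $\Lambda_m$, so does $f^n(V_j)$ for every $n\leq k_j+N$. This set is connected and meets $X_n$. Therefore
\begin{equation}\label{eq:trap}
f^n(s_j)\in W_n^m\qquad\text{for }0\leq n\leq k_j+N\text{ and all large }j.
\end{equation}
Furthermore,
\begin{equation}\label{eq:limit}
f^{k_j+N}(s_j)\to f^N(w)\qquad\text{as }j\to\infty.
\end{equation}
In the Cremer case these points differ from their limit for large $j$, because $f^{k_j}(s_j)\neq w$ and $f^N$ is injective near $w$.

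Suppose that the $s_j$ are distinct. Discard finitely many of them, and let $N_j\to\infty$ so slowly that \eqref{eq:trap} holds for $s_j$ with $m=p$ and $N=N_j$. Then (2) holds with $n_j=k_j+N_j$, the accumulation on $L$ being given by \eqref{eq:limit} and Lemma~\ref{lem:point}.

Suppose instead that all $s_j$ equal one value $v$, as must happen if $S(f)$ is finite. Again the orbit of $v$ accumulates at every point of $L$. Since $N$ is arbitrary, \eqref{eq:trap} gives
\[
f^n(v)\in W_n^m\qquad\text{for all }n\geq0\text{ and all multiples }m\text{ of }q.
\]
Taking $m=p$ proves the first sentence of (1).

For the second, let $y$ be an interior fixed point of $f^m$, with $q\mid m$, which is not in the periodic orbit of $\XX$. Each $W_i^m$ already contains a point of that orbit. By Proposition~\ref{prop:one} applied to $g=f^m$, the component $W$ of $\C\setminus\Lambda_m$ containing $y$ is none of the $W_i^m$. So the orbit of $v$ never enters the open set $W$, and it accumulates at no point of $W$. This excludes other interior cycles.

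Finally, let $\Delta\notin\XX$ be a Siegel disk. Apply the last paragraph to its center $y$, with a multiple $m$ of $q$ such that $f^m(y)=y$. Then $\Delta\subset W$, so $\partial\Delta\subset W\cup\Lambda_m$. A point of $\partial\Delta$ which is neither periodic nor on a periodic ray is not in $\Lambda_m$. It thus lies in $W$, and the orbit of $v$ does not accumulate there.
\end{proof}

\begin{rem}\label{rem:basic}
The closed rays in $\Lambda_p\setminus\Gamma_p$ form a locally finite family of disjoint slits, and removing them does not disconnect a basic region. So Proposition~\ref{prop:one} also shows that a basic region contains at most one interior fixed point. For a Siegel or Cremer cycle it follows that \emph{any} orbit which stays in $\bigcup_iB_i$, however it was obtained, stays away from the other interior fixed points of $f^p$.
\end{rem}

We end by recovering the counting statement of \cite{BF20}.

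\begin{cor}[Fatou--Shishikura inequality]
If $f\in\BBhat$ has $N<\infty$ singular values and its periodic rays land, then $f$ has at most $N$ non-repelling cycles.
\end{cor}

\begin{proof}
Assign to each cycle the singular value $v$ found above. If the cycle is attracting or parabolic, the orbit of $v$ converges to it, so $v$ is assigned to no other cycle. If $v$ were assigned to two Siegel or Cremer cycles, take a common multiple $m$ of their periods. The component of $\C\setminus\Lambda_m$ containing $v$ would contain a point of each cycle, contrary to Proposition~\ref{prop:one}.
\end{proof}

\end{document}
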